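\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}

\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1}\hspace{5pt}}

\begin{document}

\title{The distortion of the lamplighter group\\ over an arbitrary finite group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We determine the Euclidean distortion of $C_2\wr H$, up to
universal constant factors, for every finite group $H$ and every
generating set of $H$. The answer is an explicit function of the volume
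growth of $H$. We also determine the $L_p$ distortion for every
$1<p<\infty$, up to factors depending only on $p$, and the base may be any
finite connected vertex-transitive graph. For the cycle this recovers the
theorem of Austin, Naor and Valette~\cite{ANV} and its $L_p$ version due
to Tessera~\cite{Tes}. For the two-dimensional torus it shows that the
Euclidean distortion of $C_2\wr C_n^2$ is $\Theta(n/\sqrt{\log n})$, so
that a lower bound of Jolissaint and Valette~\cite{JV} is sharp.
\end{abstract}

\section{Introduction}

The \textbf{distortion} of an injective map $f$ from a finite metric space
$Y$ into a normed space is the product of the Lipschitz constants of $f$
and $f^{-1}$. We write $c_p(Y)$ for the infimum of the distortions of all
such maps into the real space $L_p=L_p[0,1]$. The number $c_2(Y)$ is the
\textbf{Euclidean distortion} of $Y$.

Let $X$ be a finite connected graph. The \textbf{lamplighter graph}
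$C_2\wr X$ has as vertices the pairs $(A,x)$, where $A\subseteq X$ is the
set of lit lamps and $x\in X$ is the position of the lamplighter. Such a
pair is adjacent to $(A\triangle\{x\},x)$, and to $(A,x')$ for each
neighbour $x'$ of $x$. We call these two kinds of edges \textbf{switches}
and \textbf{moves}, and denote the resulting graph metric by $\rho$. If
$X$ is the Cayley graph of a group $H$ with generating set $S$, then
$\rho$ is the word metric on the wreath product $C_2\wr H$ for the
generators $(\{e\},e)$ and $(\emptyset,s)$, $s\in S$.

Austin, Naor and Valette~\cite{ANV} proved that
$c_2(C_2\wr C_n)\approx\sqrt{\log n}$, the lower bound being due to Lee,
Naor and Peres~\cite{LNP}. Tessera~\cite{Tes} extended this to
$c_p(C_2\wr C_n)\approx_p(\log n)^{1/p}$ for $p\ge2$. It was observed
in~\cite{ANV} that the answer is very sensitive to the base: with random
generators for $C_n$ the Euclidean distortion is $\gtrsim\sqrt n$. That
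paper suggested that this last bound is tight, and proposed the study of
other wreath products. For discrete tori, Jolissaint and Valette~\cite{JV}
deduced from the relaxation time estimates of Peres and Revelle~\cite{PR}
that $c_2(C_2\wr C_n^k)$ is at least of order $n/\sqrt{\log n}$ for $k=2$,
and $n^{k/2}$ for fixed $k\ge3$. Naor and Peres~\cite{NP1,NP2} computed
the $L_p$ compression exponents of lamplighters over groups of polynomial
growth. For $k\ge2$ their constructions yield Euclidean distortion of
order $n^{k/2}$, which is optimal for $k\ge 3$ but leaves a gap in the
plane. Lamplighters over general graphs and metric spaces are studied
in~\cite{BMSZ1,BMSZ2,GRR}. We recall what is known about $L_1$ in
Subsection~\ref{subs:questions}.

Our main result settles the problem for all finite groups and all
generating sets at once, in the whole range $1<p<\infty$. There is no
assumption on the growth or on the number of generators.

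\begin{thm}\label{thm:main}
Let $X$ be a finite connected vertex-transitive graph with $N\ge2$
vertices and diameter $D$. Let $V(t)$ be the number of vertices in a
closed ball of radius $t$, and put
\[
R_*:=1+\sum_{1\le t\le\min\{D,\,N/D\}}\frac{t}{V(t)},
\]
where $t$ runs over integers. Then
\begin{equation}\label{eq:main2}
c_2(C_2\wr X)\approx\frac ND\sqrt{\log\Big(1+\frac{D^2}{NR_*}\Big)}.
\end{equation}
More generally, if $1<p<\infty$ and $q:=\max\{p,2\}$, then
\begin{equation}\label{eq:mainp}
c_p(C_2\wr X)\approx_p\frac ND
\Big(\log\Big(1+\frac{D^q}{\Lambda_p^q}\Big)\Big)^{1/q},
\qquad\text{where}\quad
\Lambda_p:=\begin{cases}N^{1/p}&\text{if }p<2,\\
\sqrt{NR_*}&\text{if }p\ge2.\end{cases}
\end{equation}
\end{thm}

Thus for $p<2$ the distortion is determined by the order and the diameter
of the base. For $p\ge2$ one further parameter $R_*$ is needed, which
plays the role of an effective resistance. Here are some special cases.

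\begin{cor}\label{cor:examples}
\begin{enumerate}
\item[(i)] For $n\ge3$ we have
$c_p(C_2\wr C_n^2)\approx_p n/\sqrt{\log n}$ if $2\le p<\infty$, and
$c_p(C_2\wr C_n^2)\approx_p n^{2-2/p}$ if $1<p<2$.
\item[(ii)] For $3\le k\le n$ we have
$c_2\big(C_2\wr(C_n\times C_k)\big)\approx
k\sqrt{\log\big(1+\frac{n}{k\log k}\big)}$.
\item[(iii)] Every $X$ as in Theorem~\ref{thm:main} satisfies
$\sqrt{\log N}\lesssim c_2(C_2\wr X)\lesssim\sqrt N$. In particular, the
lower bound for random generators in~\cite[Proposition 3.4]{ANV} is
tight.
\end{enumerate}
\end{cor}

The proof is organized around one critical radius $r_*$. Inside a ball of
that radius the lamps behave like the coordinates of a Hamming cube,
except that for $p\ge2$ an embedding can gain a factor $\sqrt{R_*}$ by
giving more weight to lamps that are far from the lamplighter. Beyond that
radius the base grows linearly, and the obstruction is Markov convexity,
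as for the cycle. The two obstructions multiply. We construct the
embedding in Section~\ref{sec:embedding} and prove the lower bound in
Section~\ref{sec:lower}. Section~\ref{sec:coda} contains the proof of
Corollary~\ref{cor:examples} and some open problems.

We use three substantial published results without proof: a volume growth
theorem of Tessera and Tointon~\cite{TT}, Burkholder's square function
inequality~\cite{Bur}, and the Markov convexity of $L_p$~\cite{LNP,MN}.
Each is stated where it is needed. The constant in the first of these is
not explicit, and so neither are ours.

\head{Remark on notation} We write $a\lesssim b$ or $b\gtrsim a$ if
$a\le Cb$ for a universal constant $C$, and $a\approx b$ if both
$a\lesssim b$ and $b\lesssim a$. A subscript $p$ allows the constant to
depend on $p$. We put $a_+:=\max\{a,0\}$, and $e_i$ denotes a standard
basis vector of a sequence space.

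\section{The embedding}\label{sec:embedding}

From now on $X$ is as in Theorem~\ref{thm:main}, $d$ is its graph metric,
$B(x,r)$ is the closed ball of real radius $r\ge0$, and $V(r):=|B(x,r)|$.
We set
\[
G:=C_2\wr X,\qquad K:=\frac ND>1,\qquad m:=\min\{D,\lfloor K\rfloor\},
\qquad R(r):=1+\sum_{1\le t\le r}\frac t{V(t)},
\]
so that $R_*=R(m)$. Our set of scales is
$\calT:=\{2^j:\ j\in\bbZ,\ 1/4\le2^j\le D\}$.

\subsection{The base graph and the lamplighter metric}

The following is the case of degree one of~\cite[Corollary 1.5]{TT}.

\begin{thm}[Tessera and Tointon]\label{thm:TT}
There is a universal constant $C$ with the following property. If a
connected, locally finite vertex-transitive graph satisfies
$V(n)\le n^2/C$ for some integer $n\ge C$, then $V(n')\le C(n'/n)V(n)$ for
all integers $n'\ge n$.
\end{thm}

\begin{lem}\label{lem:volume}
We have
\begin{align}
&V(r)\le6Kr&&(r\ge1/4),\label{eq:Vupper}\\
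&V(r)\ge r\quad\text{and}\quad V(r)\gtrsim r\min\{r,K\}&&(0<r\le D).
\label{eq:Vlower}
\end{align}
Moreover,
\begin{equation}\label{eq:R}
R_*\le2m,\qquad R(m/R_*)\gtrsim R_*,\qquad
R(r)\lesssim R_*+r/K\quad(0\le r\le D).
\end{equation}
\end{lem}

\head{Proof} Along a geodesic of length $D$ we can centre at least
$D/(2r+1)$ disjoint balls of radius $r$. Hence $V(r)\le(2r+1)K$, which
gives~\eqref{eq:Vupper}. The same geodesic shows that
$V(r)\ge\lfloor r\rfloor+1$ for $r\le D$. The second bound
in~\eqref{eq:Vlower} is trivial if $r<C+1$. Otherwise put
$n=\lfloor r\rfloor$. By Theorem~\ref{thm:TT} with $n'=D$, either
$V(n)>n^2/C$ or $V(n)\ge Kn/C$, as required.

By~\eqref{eq:Vlower}, the term $t/V(t)$ is at most $1$ for $t\le D$. It is
$\lesssim1/t$ for $t\le m$, and $\lesssim1/K$ for integers $m<t\le D$.
This gives the first and third parts of~\eqref{eq:R}. It also gives
$R_*-R(m/R_*)\lesssim1+\log R_*$, which together with $R(m/R_*)\ge1$
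implies the second part. \qed

\medskip
We attach the following data to a pair of vertices $u=(A,x)$ and
$u'=(A',x')$ of $G$:
\[
Z:=A\triangle A',\qquad W:=Z\cup\{x,x'\},\qquad
\sigma:=\max_{z\in W}d(x,z).
\]
For $t\in\calT$, let $Y_t$ be maximal among the subsets of $W$ that
contain $x$ and have pairwise distances greater than $2t$, and put
$n_t:=|Y_t|-1$. If $2t\ge\sigma$ then $n_t=0$. Otherwise the balls of
radius $t$ around the points of $Y_t$ are disjoint subsets of
$B(x,2\sigma)$. In both cases
\begin{equation}\label{eq:packing}
n_t\le V(2\sigma)/V(t).
\end{equation}
Clearly $\rho(u,u')\ge|Z|$, and $\rho(u,u')\le1$ if $\sigma=0$. In the
remaining case we have three upper bounds. The last is a standard
multiscale estimate for travelling salesman tours; compare~\cite{NP2}.

\begin{lem}\label{lem:metric}
If $\sigma\ge1$, then
\begin{align}
\rho(u,u')&\lesssim K\sigma,\label{eq:rho1}\\
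\rho(u,u')&\lesssim\sqrt{Ks|Z|}+\sqrt{K\sigma|Z\setminus B(x,s)|}+\sigma
\qquad\text{for every }s\ge0,\label{eq:rho2}\\
\rho(u,u')&\lesssim\sum_{t\in\calT}t\,n_t.\label{eq:rho3}
\end{align}
\end{lem}

\head{Proof} Let $\tau\ge1$ be the least number of edges in a connected
subgraph of $X$ containing $W$. Walking around such a subgraph shows that
$\rho(u,u')\le2\tau+|Z|\le4\tau$, so it suffices to bound $\tau$. A
spanning tree of $B(x,\sigma)$ gives~\eqref{eq:rho1},
by~\eqref{eq:Vupper}. For~\eqref{eq:rho3}, note that $Y_{1/4}=W$ and that
$Y_t=\{x\}$ for the largest $t\in\calT$, and join each point of
$Y_t\setminus\{x\}$ to a point of $Y_{2t}$ by a path of length at most
$4t$.

For~\eqref{eq:rho2} we claim that if $r\le D$ and $Y\subseteq B(x,r)$,
then $Y\cup\{x\}$ lies in a connected subgraph with
$\lesssim\sqrt{Kr|Y|}+r$ edges. We may assume that $r\ge1$ and
$Y\ne\emptyset$. Put $t:=\sqrt{6Kr/|Y|}$, so that $t\ge1$
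by~\eqref{eq:Vupper}. If $t>r$, join each point of $Y$ directly to $x$,
using at most $t|Y|$ edges. If $t\le r$, let $P\ni x$ be a maximal subset
of $B(x,r)$ with pairwise distances greater than $2t$. Every point of the
ball is within $2t$ of $P$. Since the ball is connected, $P$ can be
connected by $|P|-1$ paths of length at most $4t+1$. By
Lemma~\ref{lem:volume}, the total number of edges needed is therefore
\[
\lesssim t|Y|+t|P|\le t|Y|+t\,\frac{V(2r)}{V(t)}
\lesssim t|Y|+\frac{Kr}t+r\lesssim\sqrt{Kr|Y|}+r.
\]
This proves the claim. Apply it to $Z\cap B(x,s)$ with
$r=\min\{s,\sigma\}$ and to $Z\setminus B(x,s)$ with $r=\sigma$, and add a
geodesic from $x$ to $x'$. \qed

\subsection{The critical radius}

Fix $1<p<\infty$, and define
\[
(r_0,\theta):=\begin{cases}
\big(K^{1/(p-1)},\,1-1/p\big)&\text{if }p<2,\\
\big(KR_*,\,1/2\big)&\text{if }p\ge2,\end{cases}
\qquad r_*:=\min\{D,r_0\},\qquad\nu:=\log\frac{2D}{r_*},
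\]
and
\[
M:=K\Big(\frac{r_*}{r_0}\Big)^\theta=\begin{cases}
(Kr_*)^{1-1/p}&\text{if }p<2,\\
\sqrt{Kr_*/R_*}&\text{if }p\ge2.\end{cases}
\]
In both cases $D/\Lambda_p=(D/r_0)^\theta$. If $D\le r_0$, then
$\nu=\log2$ and $M=KD/\Lambda_p$. If $D>r_0$, then $M=K$ and
$\nu\approx_p\log(1+(D/\Lambda_p)^q)$. Hence~\eqref{eq:mainp}, which
contains~\eqref{eq:main2}, is equivalent to
\begin{equation}\label{eq:goal}
c_p(G)\approx_pM\nu^{1/q}.
\end{equation}
Since $r_0\ge K$, either $r_*=D$ or $r_*\ge K$. So Lemma~\ref{lem:volume}
gives
\begin{equation}\label{eq:rstar}
r_*\ge m\qquad\text{and}\qquad V(r_*)\approx Kr_*.
\end{equation}
If $p\ge2$, then $R_*\le2m\le2\min\{r_*,K\}$ implies
\begin{equation}\label{eq:Mbig}
2M^2\ge\max\{r_*,K\}.
\end{equation}
In particular $M\gtrsim1$, which also holds trivially for $p<2$.

\subsection{The embedding itself}\label{subs:embedding}

We use two kinds of coordinates. Those of the first kind record the lamps
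outside a ball containing the lamplighter, and detect the radius $\sigma$.
They are modelled on the embeddings over the cycle in~\cite{ANV,NP1,Tes}.
Those of the second kind record the lamps inside a ball, with a weight
depending on its distance from the lamplighter, and detect the size of
$Z$. This idea is due to Naor and Peres~\cite{NP1,NP2}. For $p\ge2$ we
take the weights from the function $R$. For $p<2$ we choose the radii so
that no doubling assumption on $X$ is needed.

\head{Proof of Theorem~\ref{thm:main}: upper bound} We construct at most
four maps on $G$, with values in $\ell_2$ or $\ell_p$ and with Lipschitz
constants $\lesssim_p1$, such that each pair $u\ne u'$ is sent by one of
them to points at distance
\begin{equation}\label{eq:separate}
\gtrsim_p\frac{\rho(u,u')}{M\nu^{1/q}}.
\end{equation}
As $\ell_2$ and $\ell_p$ embed isometrically into $L_p$, the direct sum of
these maps proves the upper bound in~\eqref{eq:goal}. Lipschitz constants
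need only be checked on switches and moves. The map $f_0(u):=e_u$ deals
with pairs having $\sigma=0$, so we assume from now on that $\sigma\ge1$.

\head{Step 1: the case $\sigma>r_*$} For $t\in\calT$ define
$g_t:G\to\ell_q$ by
\[
g_t(A,x):=V(t)^{-1/q}\sum_{y\in X}\big(t-d(x,y)\big)_+\,
e_{(y,\,A\setminus B(y,t))}.
\]
A switch does not change $g_t$, because $x\in B(y,t)$ in every nonzero
term. A move changes at most $2V(t)$ coordinates, each by at most
$V(t)^{-1/q}$. So $g_t$ is $2$-Lipschitz.

If $g_t(u)$ and $g_t(u')$ have a nonzero coordinate in common, then there
is $y$ with $d(x,y)<t$ and $W\subseteq B(y,t)$, which forces $\sigma<2t$.
Hence for the scale $t\in\calT$ with $\sigma/4<t\le\sigma/2$ the two
vectors have disjoint supports. For this $t$, Lemma~\ref{lem:volume} and
$q\ge2$ give
\begin{equation}\label{eq:gt}
\|g_t(u)-g_t(u')\|_q\ge\frac t2\Big(\frac{V(t/2)}{V(t)}\Big)^{1/q}
\gtrsim\sigma\min\Big\{1,\frac\sigma K\Big\}^{1/2}.
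\end{equation}
There are $\lesssim\nu$ scales in $\calT$ that exceed $r_*/4$, so the
$\ell_q$-sum
\[
f_1:=\nu^{-1/q}\bigoplus_{t\in\calT,\ t>r_*/4}g_t
\]
has Lipschitz constant $\lesssim1$. If $\sigma>r_*$, then $r_*<D$, so that
$M=K$ and $\sigma>K$. By~\eqref{eq:gt} and~\eqref{eq:rho1},
\[
\|f_1(u)-f_1(u')\|_q\gtrsim\frac\sigma{\nu^{1/q}}
\gtrsim\frac{\rho(u,u')}{M\nu^{1/q}}.
\]

\head{Step 2: the case $\sigma\le r_*$ and $p\ge2$} The $\ell_q$-sum
$f_2:=\bigoplus_{t\in\calT}t^{-1/2}g_t$ has Lipschitz constant
$\lesssim1$. By~\eqref{eq:gt} and~\eqref{eq:Mbig},
\begin{equation}\label{eq:f2}
\|f_2(u)-f_2(u')\|_q\gtrsim\frac\sigma{\sqrt{\max\{\sigma,K\}}}
\gtrsim\frac\sigma M.
\end{equation}
Next define $f_3:G\to\ell_2(X)$ by
\[
f_3(A,x):=\sum_{a\in X}(-1)^{\mathbf 1_A(a)}\phi\big(d(a,x)\big)\,e_a,
\qquad\text{where}\quad\phi(t):=1+\frac{R(\min\{t,m\})}{\sqrt{R_*}}.
\]
A switch displaces $f_3$ by $2\phi(0)\le4$. For a move from $x$ to $y$,
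there are at most $2(V(t)-V(t-1))$ points $a$ with
$\{d(a,x),d(a,y)\}=\{t-1,t\}$. So the squared displacement is at most
\[
\frac2{R_*}\sum_{t=1}^m\big(V(t)-V(t-1)\big)\frac{t^2}{V(t)^2}
\le\frac2{R_*}\sum_{t=1}^mt^2\Big(\frac1{V(t-1)}-\frac1{V(t)}\Big)
\le\frac2{R_*}\sum_{t=0}^{m-1}\frac{2t+1}{V(t)}\le6.
\]
Thus $f_3$ is $4$-Lipschitz.

Put $s:=m/R_*$. We have $\phi\ge1$ everywhere, and
$\phi(t)\gtrsim\sqrt{R_*}$ for $t\ge s$ by~\eqref{eq:R}. The coordinates
of $f_3(u)$ and $f_3(u')$ at any $a\in Z$ have opposite signs, and
therefore
\[
\|f_3(u)-f_3(u')\|_2^2\ge\sum_{a\in Z}\phi\big(d(a,x)\big)^2
\gtrsim|Z|+R_*|Z\setminus B(x,s)|.
\]
Since $Ks\le M^2$ and $K\sigma\le M^2R_*$, we conclude
from~\eqref{eq:rho2} and~\eqref{eq:f2} that
\[
\rho(u,u')\lesssim M\|f_3(u)-f_3(u')\|_2+M\|f_2(u)-f_2(u')\|_q.
\]
As $\nu\ge\log2$, this gives~\eqref{eq:separate}.

\head{Step 3: the case $\sigma\le r_*$ and $p<2$} Now $\theta=1-1/p$. Let
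$k:=\lceil2/(p-1)\rceil$, so that $1/(pk)\le\theta/2$. Given $t\in\calT$,
put $w:=t/k$. Since $V(0)=1$, there is $s\in\{0,w,\dots,(k-1)w\}$ with
$V(s+w)\le V(t)^{1/k}V(s)$. Define $h_t:G\to\ell_p$ by
\[
h_t(A,x):=V(s+w)^{-1/p}\sum_{y\in X}
\min\big\{w,(d(x,y)-s)_+\big\}\,e_{(y,\,A\cap B(y,s))}.
\]
A switch does not change $h_t$, because $x\notin B(y,s)$ in every nonzero
term. A move changes at most $2V(s+w)$ coordinates, each by at most
$V(s+w)^{-1/p}$. So $h_t$ is $2$-Lipschitz.

Let $z\in Y_t\setminus\{x\}$ and $y\in B(z,s)$. Then
$d(x,y)>2t-s\ge s+w$, so the coordinate of $h_t(u)$ at $(y,A\cap B(y,s))$
equals $wV(s+w)^{-1/p}$. The same coordinate of $h_t(u')$ is zero. Indeed,
if $z\in Z$ then $A'\cap B(y,s)\ne A\cap B(y,s)$, and if $z=x'$ then
$d(x',y)\le s$. The $n_t$ balls $B(z,s)$ are disjoint, so
\begin{equation}\label{eq:ht}
\|h_t(u)-h_t(u')\|_p\ge w\Big(\frac{n_tV(s)}{V(s+w)}\Big)^{1/p}
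\ge\frac{t\,n_t^{1/p}}{kV(t)^{\theta/2}}.
\end{equation}
Since $V(t)\ge t$, we have $\sum_{t\in\calT}V(t)^{-\theta/4}\lesssim_p1$.
Hence the $\ell_p$-sum $f_4:=\bigoplus_{t\in\calT}V(t)^{-\theta/4}h_t$ has
Lipschitz constant $\lesssim_p1$. Write $n_t=n_t^{1/p}n_t^\theta$ and
combine~\eqref{eq:rho3}, \eqref{eq:packing} and~\eqref{eq:ht} to get
\[
\rho(u,u')\lesssim\sum_{t\in\calT}t\,n_t^{1/p}
\Big(\frac{V(2\sigma)}{V(t)}\Big)^\theta
\le kV(2\sigma)^\theta\,\|f_4(u)-f_4(u')\|_p
\sum_{t\in\calT}V(t)^{-\theta/4}.
\]
Finally $V(2\sigma)^\theta\lesssim(Kr_*)^\theta=M$, which
gives~\eqref{eq:separate} in this last case. \qed

\section{The lower bound}\label{sec:lower}

Changing all the lamps in a ball of radius $r_*$ takes at least $V(r_*)$
steps. We will show that, on average over the initial configuration, it
displaces a $1$-Lipschitz map into $L_p$ by only $\lesssim_pV(r_*)/M$. We
then treat such a change as a single step of a Markov chain.

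\subsection{A resistance estimate}

Resistance enters here for the same reason that hitting times control the
relaxation time of a lamplighter walk~\cite{PR}. To avoid any dependence
on the degree of $X$, we replace the nearest-neighbour Dirichlet form by
one with longer jumps. The last part of the proof below combines the
averaging over balls of Coulhon and Saloff-Coste~\cite{CSC} with Maz'ya's
truncation method~\cite{Maz}. Norms of functions on $X$ are taken with
respect to counting measure, and sums over pairs are over ordered pairs.

\begin{lem}\label{lem:resistance}
There is a symmetric function $J:X\times X\to[0,\infty)$ with
\begin{equation}\label{eq:J}
\sum_{y\in X}J(x,y)d(x,y)^2\le6\qquad\text{for all }x\in X,
\end{equation}
such that the form $\calE(v):=\sum_{x,y}J(x,y)(v(x)-v(y))^2$ satisfies
\[
\|v\|_\infty^2\lesssim R(r)\big(\calE(v)+r^{-2}\|v\|_2^2\big)
\]
for all $v:X\to\bbR$ and all $1\le r\le D$.
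\end{lem}

\head{Proof} Write $V_j:=V(2^j)$, so that $V_{-1}=1$. For $j\ge0$ put
\[
\calE_j(v):=\frac1{V_j}\sum_{d(x,y)\le2^j}\big(v(x)-v(y)\big)^2.
\]
Let $k\ge0$ be the least integer with $V_{k+1}\le16V_k$. It exists since
$X$ is finite, and $V_j\ge16^j$ for $j\le k$. Let $J$ be the kernel of
\[
\calE:=\sum_{0\le j<k}8^{-j}\calE_j+4^{-k}\calE_{k+1}.
\]
The sum in~\eqref{eq:J} is then at most $\sum_{j\ge0}2^{-j}+4=6$.

We claim that
\begin{equation}\label{eq:compare}
\calE_j\le b_j\calE,\qquad\text{where}\quad
b_j:=\begin{cases}8^j&\text{if }0\le j<k,\\
64\cdot4^j&\text{if }j\ge k.\end{cases}
\end{equation}
Only $j\ge k$ needs proof. Suppose first that $\xi,\eta$ are random
vertices, each uniformly distributed, with $d(\xi,\eta)\le2^k$. Given
$(\xi,\eta)$, choose $\zeta$ uniformly in $B(\xi,2^k)$. Its conditional
law is at most $16$ times the uniform measure on $B(\xi,2^{k+1})$, and at
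most $16$ times the uniform measure on $B(\eta,2^{k+1})$. Therefore
\begin{equation}\label{eq:onestep}
N\,\bbE\big(v(\xi)-v(\eta)\big)^2
\le2N\,\bbE\big(v(\xi)-v(\zeta)\big)^2
+2N\,\bbE\big(v(\eta)-v(\zeta)\big)^2\le64\,\calE_{k+1}(v).
\end{equation}
Now choose $\xi$ uniformly in $X$, then $\eta$ uniformly in $B(\xi,2^j)$,
and then a uniformly random geodesic from $\xi$ to $\eta$. For
$0\le i\le2^{j-k}$ let $\xi_i$ be the point of this geodesic at distance
$\min\{i2^k,d(\xi,\eta)\}$ from $\xi$. The law of $\xi_i$ is invariant
under the automorphisms of $X$, hence uniform. So~\eqref{eq:onestep}
applies to each pair $(\xi_{i-1},\xi_i)$, and the triangle inequality in
$L_2$ gives
\[
\calE_j(v)=N\,\bbE\big(v(\xi)-v(\eta)\big)^2
\le4^{j-k}\cdot64\,\calE_{k+1}(v).
\]
This proves~\eqref{eq:compare}.

Let $n\ge0$ satisfy $2^n\le r<2^{n+1}$. For $j\ge0$ we have
$4^j/V_j\le4\sum_{2^{j-1}<t\le2^j}t/V(t)$. Together with
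$V_{j-1}\ge16^{j-1}$ for $j<k$, this shows that
\begin{equation}\label{eq:sums}
\sum_{j=0}^n\frac{b_j}{V_{j-1}}\lesssim R(r)
\qquad\text{and}\qquad\frac{r^2}{V_n}\lesssim R(r).
\end{equation}
Replacing $v$ by $|v|$, we may assume that $v\ge0$. For $-1\le j\le n$,
let $\lambda_j$ be the $\lceil V_j/2\rceil$-th largest value of $v$,
counted with multiplicity. Thus $\lambda_{-1}=\|v\|_\infty$. For
$0\le j\le n$ put
\[
v_j:=\min\big\{(v-\lambda_j)_+,\ \lambda_{j-1}-\lambda_j\big\}.
\]
The support of $v_j$ has at most $V_j/2$ points, so $v_j$ vanishes on at
least half of every ball of radius $2^j$. Hence
$\|v_j\|_2^2\le\calE_j(v_j)$. Also $v_j$ equals $\lambda_{j-1}-\lambda_j$
at no fewer than $V_{j-1}/2$ points, so
\[
(\lambda_{j-1}-\lambda_j)^2\le\frac{2b_j}{V_{j-1}}\,\calE(v_j).
\]
Since $\sum_j|v_j(x)-v_j(y)|\le|v(x)-v(y)|$ for all $x,y$, we have
$\sum_j\calE(v_j)\le\calE(v)$. The Cauchy--Schwarz inequality
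and~\eqref{eq:sums} now give
$(\lambda_{-1}-\lambda_n)^2\lesssim R(r)\calE(v)$. Finally,
$\lambda_n^2\le2\|v\|_2^2/V_n\lesssim R(r)r^{-2}\|v\|_2^2$. \qed

\subsection{Changing the lamps in one ball}

Burkholder's inequality~\cite{Bur} states that for $1<p<\infty$, every
finite real martingale difference sequence $(\delta_i)$ satisfies
\[
\Big\|\sum_i\delta_i\Big\|_p\approx_p
\Big\|\Big(\sum_i\delta_i^2\Big)^{1/2}\Big\|_p.
\]
Let $\calP X$ be the set of subsets of $X$ with the uniform probability
measure, and let $\Omega:=\calP X\times[0,1]$.

\begin{prop}\label{prop:ball}
Let $F:G\to L_p$ be $1$-Lipschitz, let $o\in X$, and let
$Z\subseteq B(o,r_*)$. If $A$ is uniform in $\calP X$, then
\[
\Big(\bbE\,\big\|F(A\triangle Z,o)-F(A,o)\big\|_p^p\Big)^{1/p}
\lesssim_p\frac{Kr_*}M.
\]
\end{prop}

\head{Proof} Write $r:=r_*$ and $B:=B(o,r)$, and enumerate $B$ as
$a_1,\dots,a_{|B|}$. For $x\in X$ regard $F_x:=F(\cdot,x)$ as an element
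of $L_p(\Omega)$. Let $\calF_i$ be the $\sigma$-algebra on $\Omega$
generated by the variable in $[0,1]$, the lamps outside $B$, and the lamps
at $a_1,\dots,a_i$. Put
\[
\Phi_{a_i}(x):=\bbE[F_x\,|\,\calF_i]-\bbE[F_x\,|\,\calF_{i-1}],
\qquad\Phi(x):=\big(\Phi_a(x)\big)_{a\in B}.
\]
For a family $\Psi=(\Psi_a)_{a\in B}$ in $L_p(\Omega)$ we use the norm
$\|\Psi\|_{p,2}:=\big\|(\sum_a\Psi_a^2)^{1/2}\big\|_p$. We have
\begin{equation}\label{eq:Phi}
\|\Phi(x)-\Phi(y)\|_{p,2}\lesssim_pd(x,y)\quad(x,y\in X),
\qquad\|\Phi_a(a)\|_p\le1\quad(a\in B).
\end{equation}
The first bound is Burkholder's inequality applied to $F_x-F_y$, whose
norm is at most $d(x,y)$. The second holds because $\Phi_a(a)$ is a
conditional expectation of $\frac12\big(F(A,a)-F(A\triangle\{a\},a)\big)$,
which is half an increment of $F$ along a switch.

The function $\bbE[F_o\,|\,\calF_0]$ is unchanged when $A$ is replaced by
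$A\triangle Z$. So the quantity to be estimated is at most
$2\|F_o-\bbE[F_o\,|\,\calF_0]\|_p\lesssim_p\|\Phi(o)\|_{p,2}$. It remains
to deduce from~\eqref{eq:Phi} that $\|\Phi(o)\|_{p,2}\lesssim_pKr/M$.

\head{Case 1: $p\ge2$} Let $B':=B(o,2r)$. We claim that every
$\psi:X\to\bbR$ and every $a\in B$ satisfy
\begin{equation}\label{eq:local}
\big(\psi(a)-\psi(o)\big)^2\lesssim R(r)
\Big(\sum_{x,y\in B'}J(x,y)\big(\psi(x)-\psi(y)\big)^2
+\frac1{r^2}\sum_{x\in B'}\big(\psi(x)-\psi(o)\big)^2\Big).
\end{equation}
To see this, put $\chi(x):=\min\{1,(2-d(o,x)/r)_+\}$ and
$v:=\chi\cdot(\psi-\psi(o))$. Label any two vertices so that
$\chi(x)\le\chi(y)$, and write
\[
v(x)-v(y)=\chi(x)\big(\psi(x)-\psi(y)\big)
+\big(\chi(x)-\chi(y)\big)\big(\psi(y)-\psi(o)\big).
\]
The first term vanishes unless $x,y\in B'$. The second vanishes unless
$y\in B'$, and $|\chi(x)-\chi(y)|\le d(x,y)/r$. By~\eqref{eq:J}, therefore,
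$\calE(v)+r^{-2}\|v\|_2^2$ is at most a constant multiple of the bracket
in~\eqref{eq:local}. The claim follows from Lemma~\ref{lem:resistance}.

At each point of $\Omega$, apply~\eqref{eq:local} to $\psi=\Phi_a$ and sum
over $a\in B$. The triangle inequality in $L_{p/2}(\Omega)$ then gives
\begin{multline*}
\|\Phi(o)\|_{p,2}^2\lesssim\sum_{a\in B}\|\Phi_a(a)\|_p^2\\
+R(r)\Big(\sum_{x,y\in B'}J(x,y)\|\Phi(x)-\Phi(y)\|_{p,2}^2
+\frac1{r^2}\sum_{x\in B'}\|\Phi(x)-\Phi(o)\|_{p,2}^2\Big).
\end{multline*}
By~\eqref{eq:Phi} and~\eqref{eq:J}, the right-hand side is
$\lesssim_pV(2r)R(r)$. Since $r\le KR_*$, Lemma~\ref{lem:volume} gives
$V(2r)R(r)\lesssim KrR_*=(Kr/M)^2$.

\head{Case 2: $p<2$} Let $n\ge0$ be least with $2^n\ge r$. For
$-1\le j\le n$, let $P_j\ni o$ be a maximal subset of $B$ with pairwise
distances greater than $2^j$. Then $P_{-1}=B$ and $P_n=\{o\}$. For $j<n$,
Lemma~\ref{lem:volume} gives
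\[
|P_j|\le\frac{V(2r)}{V(2^{j-1})}\lesssim\frac{Kr}{4^j}+\frac r{2^j}.
\]
Choose maps $\kappa_j:P_j\to P_{j+1}$ that move each point by at most
$2^{j+1}$. Define $\pi_j:B\to P_j$ by $\pi_{-1}:=\mathrm{id}$ and
$\pi_{j+1}:=\kappa_j\circ\pi_j$. Then
\[
\Phi_a(o)=\Phi_a(a)+\sum_{j=-1}^{n-1}\Psi^j_a,\qquad\text{where}\quad
\Psi^j_a:=\Phi_a(\pi_{j+1}(a))-\Phi_a(\pi_j(a)).
\]
Because $p/2\le1$, the quantity $\|\Psi\|_{p,2}^p$ is at most the sum of
the corresponding quantities for the restrictions of $\Psi$ to the cells
of any partition of $B$. The partition into singletons gives
$\|(\Phi_a(a))_{a\in B}\|_{p,2}^p\le V(r)$. The partition into the fibres
of $\pi_j$ gives
\[
\|\Psi^j\|_{p,2}^p\le\sum_{y\in P_j}
\|\Phi(\kappa_j(y))-\Phi(y)\|_{p,2}^p\lesssim_p2^{jp}|P_j|.
\]
Since $1<p<2$, it follows that
\[
\|\Phi(o)\|_{p,2}\lesssim_p(Kr)^{1/p}
+\sum_{j=-1}^{n-1}\Big((Kr)^{1/p}2^{j(1-2/p)}+r^{1/p}2^{j(1-1/p)}\Big)
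\lesssim_p(Kr)^{1/p}+r.
\]
Finally, $r\le K^{1/(p-1)}$ means that $r\le(Kr)^{1/p}=Kr/M$. \qed

\subsection{Passing from one ball to many}

Given a Markov chain $(U_i)_{i\in\bbZ}$ and $l\in\bbZ$, let
$(\widetilde U_i(l))_{i\in\bbZ}$ agree with it up to time $l$ and then
continue independently, with the same transition probabilities. The
\textbf{Markov convexity} of $L_p$, proved in~\cite{LNP} and used here in
the form given in~\cite{MN}, is the following statement. For $1<p<\infty$
and $q=\max\{p,2\}$, every map $F$ from the state space into $L_p$
satisfies
\begin{equation}\label{eq:markov}
\sum_{k\ge0}\sum_{i\in\bbZ}2^{-kq}\,
\bbE\big\|F(U_i)-F\big(\widetilde U_i(i-2^k)\big)\big\|_p^q
\lesssim_p\sum_{i\in\bbZ}\bbE\|F(U_i)-F(U_{i-1})\|_p^q.
\end{equation}
The transition probabilities may depend on time, since time can be made
part of the state. Our chain is the one used for the cycle in~\cite{LNP},
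with single lamps replaced by balls.

\head{Proof of Theorem~\ref{thm:main}: lower bound} Suppose that
$F_0:G\to L_p$ satisfies
\[
\rho(u,u')/\alpha\le\|F_0(u)-F_0(u')\|_p\le\rho(u,u')
\qquad(u,u'\in G).
\]
We must show that $\alpha\gtrsim_pM\nu^{1/q}$.

\head{Step 1: one ball} As in the averaging argument recalled
in~\cite[Lemma 3.1]{ANV}, define $F:G\to L_p(\Omega)$ by
$F(A,x):=\big(F_0(A\triangle A_0,x)\big)_{A_0\in\calP X}$. Each map
$(A,x)\mapsto(A\triangle A_0,x)$ is an isometry of $G$, so $F$ satisfies
the same two inequalities as $F_0$. Proposition~\ref{prop:ball}, applied
to $F_0$, says that
\begin{equation}\label{eq:pointwise}
\|F(A\triangle Z,o)-F(A,o)\|_p\lesssim_p\frac{Kr_*}M
\qquad\text{for all }(A,o)\in G\text{ and }Z\subseteq B(o,r_*).
\end{equation}
For $Z=B(o,r_*)$ the left-hand side is at least $V(r_*)/\alpha$.
By~\eqref{eq:rstar} we obtain $\alpha\gtrsim_pM$. This finishes the proof
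if $D\le100r_*$, since then $\nu\approx1$.

\head{Step 2: many balls} Suppose that $D>100r_*$, so that $M=K$. Put
$b:=\lfloor2r_*\rfloor+1\le3r_*$ and $n:=\lfloor D/b\rfloor$. Then
$n\ge33$ and $\log n\approx\nu$. Take points $x_0,\dots,x_n$ in order
along a geodesic, with consecutive distances $b$. The balls $B(x_i,r_*)$
are disjoint. Let $Z_i\subseteq B(x_i,r_*)$ be independent uniformly
random subsets, and set
\[
U_i:=(Z_1\cup\dots\cup Z_i,\ x_i)\qquad(0\le i\le n),
\]
with $U_i:=U_0$ for $i<0$ and $U_i:=U_n$ for $i>n$. This is a Markov
chain.

For $1\le i\le n$ we pass from $U_{i-1}$ to $U_i$ by making $b$ moves and
then changing lamps in $B(x_i,r_*)$. By~\eqref{eq:pointwise} we get
$\|F(U_i)-F(U_{i-1})\|_p\lesssim_pr_*$. So the right-hand side
of~\eqref{eq:markov} is $\lesssim_pnr_*^q$.

If $2^k\le i\le n$, the lamp configurations of $U_i$ and
$\widetilde U_i(i-2^k)$ are independent and uniform on $2^k$ disjoint
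balls. Their symmetric difference has expected size $2^{k-1}V(r_*)$. By
Jensen's inequality, the corresponding term on the left-hand side
of~\eqref{eq:markov} is at least $(V(r_*)/(2\alpha))^q$. There are
$\gtrsim n\log n$ such pairs $(k,i)$, and hence
\[
n\log n\,\Big(\frac{Kr_*}\alpha\Big)^q\lesssim_pnr_*^q.
\]
Thus $\alpha\gtrsim_pK(\log n)^{1/q}\approx M\nu^{1/q}$. This
proves~\eqref{eq:goal}, and with it the theorem. \qed

\section{Discussion and further questions}\label{sec:coda}

\subsection{Examples}

\head{Proof of Corollary~\ref{cor:examples}} For $X=C_n\times C_k$ with
$3\le k\le n$ we have $N=nk$, $D\approx n$, and
$V(t)\approx t\min\{t,k\}$ for $1\le t\le D$. Hence $R_*\approx\log k$,
and (i) and (ii) follow by substitution.

The upper bound in (iii) follows from~\eqref{eq:main2}, because
$\log(1+t)\le t$ and $R_*\ge1$. For the lower bound, recall that
$R_*\le2m\le2\min\{K,\sqrt N\}$. If $K\le N^{1/4}$, then
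$D^2/(NR_*)\ge N/(2K^3)\ge N^{1/4}/2$, so $c_2(G)^2\gtrsim\log N$. If
$K>N^{1/4}$, then $c_2(G)^2\gtrsim\min\{K^2,N/R_*\}\gtrsim\sqrt N$. \qed

\head{Remark} The parameter $R_*$ cannot be dispensed with. The Cartesian
product of $C_n$ with the complete graph on $n$ vertices has the same
order as $C_n^2$ and a comparable diameter. But it has $R_*\approx1$, so
the Euclidean distortion of its lamplighter graph is $\approx n$, rather
than $n/\sqrt{\log n}$. On the other hand, if $V(t)\gtrsim t^3$ for
$t\le D$, then $R_*\approx1$ and $D^2\lesssim N$, and the theorem reduces
to $c_p(G)\approx_pN^{\min\{1/2,\,1-1/p\}}$.

\head{Remark} Theorem~\ref{thm:main} remains true when $C_2$ is replaced
by any nontrivial finite group $Q$ generated by all of its elements, with
constants independent of $Q$. The lower bound holds because $Q\wr X$
contains $C_2\wr X$ isometrically. For the upper bound, a configuration is
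now a function $A:X\to Q$, and $Z$ is the set where two configurations
differ. In $g_t$ and $h_t$, use the restrictions of $A$ to
$X\setminus B(y,t)$ and to $B(y,s)$ respectively. In $f_3$, replace
$(-1)^{\mathbf 1_A(a)}e_a$ by $e_{(a,A(a))}$. All the bounds of
Section~\ref{sec:embedding} then hold with the same proofs.

\subsection{Further questions}\label{subs:questions}

Our constants deteriorate as $p$ tends to $1$, and we have not determined
the $L_1$ distortion. Naor and Peres~\cite{NP1} proved that
$c_1(C_2\wr C_n)\approx1$, answering a question from~\cite{ANV}. Baudier,
Motakis, Schlumprecht and Zs\'ak~\cite{BMSZ2} proved the general bound
$c_1(C_2\wr X)\lesssim\log N$, and Antonelli, Caputo, Cavallucci, Nalon,
Naor and Wald~\cite{ACCNNW} recently showed that it is attained for
$X=C_n^2$. In particular~\eqref{eq:mainp} does not extend to $p=1$.

\begin{ques}
Which invariants of a finite vertex-transitive graph $X$ determine
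$c_1(C_2\wr X)$ up to universal constant factors?
\end{ques}

The last remark covers lamp groups of bounded diameter. It says little
when the lamps have a large-scale geometry of their own.

\begin{ques}
Let $Q$ and $H$ be finite groups with arbitrary generating sets. Can
$c_2(Q\wr H)$ be expressed, up to universal constant factors, through the
volume growth of $H$ and the embedding properties of $Q$?
\end{ques}

\end{document}
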